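\documentclass[11pt]{amsart}
\usepackage{fullpage,url,amssymb}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\calF}{\mathcal F}
\newcommand{\calC}{\mathcal C}
\newcommand{\calM}{\mathcal M}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

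\begin{document}
\title{Lower Bounds in the Lang-Trotter Conjecture for Drinfeld Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove power lower bounds in the Lang-Trotter conjecture for individual Drinfeld modules without extra endomorphisms. Let $q$ be a power of a prime $p$ and let $n\geq 8p^2$. For $100\%$ of the rank $n$ Drinfeld modules over $\FF_q(t)$, every $a\in\FF_q$ is the trace of Frobenius at infinitely many primes. For all large $y$, at least $y^{1-O_p((\log n)/n)}$ of these primes have norm at most $y$; the conjectured exponent is $1-1/n$. We also give explicit examples. The proof rests on a gap theorem, valid for every Drinfeld module of large rank: the set of points over a finite field with a given trace is either very small or very large.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
The following notation is in force for the whole paper. Let $k$ be a field with $q=p^f$ elements, where $p$ is prime. Fix an algebraic closure $\kbar$ and let $k_d\subseteq\kbar$ be the extension of $k$ of degree $d$. We write $\sigma$ for the $q$-th power automorphism of $\kbar$, and also for its action on the $\kbar$-points of a $k$-scheme.

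Let $F$ be a global function field with constant field $k$, and let $A\subseteq F$ be the ring of functions with no poles outside a chosen place $\infty$. Put $\deg a=\dim_k A/aA$ for non-zero $a\in A$, and $\deg 0=-\infty$. For a $k$-algebra $L$, we denote by $L[\tau]$ the ring of polynomials in $\tau$ subject to $\tau c=c^q\tau$ for $c\in L$.

The integer $n\geq 2$ will always be the rank of a Drinfeld module. Our exponents are expressed in terms of
\[
\eps:=\frac1n\log_p\binom{n^2+p-1}{p-1},\qquad\text{which satisfies}\qquad \frac1n<\eps\leq\frac{(p-1)\log_p(n^2+1)}{n}.
\]
Most of the results assume that the rank is large enough for
\begin{equation}\label{E:large}
(p+1)\eps<1.
\end{equation}
If $n\geq cp^2$ with $c\geq 1$, then the upper bound for $\eps$ gives
\begin{equation}\label{E:eps bound}
(p+1)\eps\leq (1-p^{-2})\big(4+\log_p(c^2+1)\big)/c.
\end{equation}
So (\ref{E:large}) holds whenever $n\geq 8p^2$. In characteristic $2$, it holds for $n\geq 30$.

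\subsection{The Lang-Trotter conjecture and the main theorem}\label{SS:main}
Let $L\supseteq k$ be a global function field and let $\phi\colon A\to L[\tau]$ be a \defi{Drinfeld module} of rank $n$, that is, a homomorphism of $k$-algebras such that $\phi_a$ has degree $n\deg a$ in $\tau$. Fix a smooth affine curve $X$ over $k$, with function field $L$, on which the coefficients of the $\phi_a$ are regular and the leading coefficients are units.

A point $x\in X(k_d)$ gives a rank $n$ Drinfeld module $\phi_x\colon A\to k_d[\tau]$ with Frobenius endomorphism $\tau^d$. Its \defi{characteristic polynomial} is the power of the minimal polynomial of $\tau^d$ over $F$ that has degree $n$. Let $a_{x,d}\in A$ be the sum of its roots. By the Hasse bound for Drinfeld modules \cite{Dr2},
\begin{equation}\label{E:Hasse}
\deg a_{x,d}\leq d/n.
\end{equation}
A \defi{prime} is a closed point $x$ of $X$. If its residue field has degree $d$ over $k$, then we say that it has \defi{degree} $d$ and \defi{norm} $q^d$. Its \defi{trace of Frobenius} $a_x(\phi)$ is the value of $a_{x,d}$ at any of the $d$ points of $X(k_d)$ above it. For $a\in A$, let $P_{\phi,a}(d)$ count the primes of degree $d$ with $a_x(\phi)=a$.

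Suppose that $\phi$ has generic characteristic and that $\End_{\Lbar}(\phi)=\phi(A)$. The analogue of the Lang-Trotter conjecture proposed by D.~Zywina \cite[\S1.5]{Zy} is that
\begin{equation}\label{E:LT}
P_{\phi,a}(d)\sim C_{\phi,a}(d)\cdot q^{(1-1/n)d}/d,
\end{equation}
where $C_{\phi,a}(d)\geq 0$ is periodic in $d$. (He measures degrees over the residue field of $\infty$; we measure them over $k$.) From his Sato-Tate law he deduced the upper bound
\begin{equation}\label{E:Zywina}
P_{\phi,a}(d)\ll q^{(1-1/n^2)d}.
\end{equation}
That method gives no lower bound. By (\ref{E:Hasse}), one needs a modulus of degree greater than $d/n$ to force the equality $a_x(\phi)=a$. The Chebotarev density theorem, even though the Riemann hypothesis is available, controls the trace only for moduli of degree up to about $d/n^2$. We know of no earlier example of such a $\phi$ for which a fixed non-zero trace was shown to occur infinitely often.

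To state the main theorem, take $A=k[t]$ and $L=F=k(t)$. For an integer $h\geq1$, let $\calF_n(h)$ be the set of Drinfeld modules
\[
\phi_t=t+g_1\tau+\cdots+g_n\tau^n,\qquad g_i\in k[t],\quad \deg g_i\leq h,\quad g_n\neq0.
\]
For these we always take $X=\Spec k[t,1/g_n]$.

\begin{theorem}\label{T:main}
Assume that \textup{(\ref{E:large})} holds, for example that $n\geq 8p^2$, and fix $\eta>\eps$. All but a proportion $O(q^{-h/(3p)})$ of the Drinfeld modules $\phi\in\calF_n(h)$ have the following property: for every $a\in k$ and every real $y\geq q^h$,
\[
\#\{\text{primes $x$ of norm at most $y$ with } a_x(\phi)=a\}\geq y^{1-\eta}.
\]
The implicit constant depends only on $q$, $n$ and $\eta$.
\end{theorem}

The exceptional set does not depend on $y$. So for $100\%$ of Drinfeld modules, each constant is the trace of Frobenius at infinitely many primes. For fixed $p$, the quantity $\eps$ is within a factor $O(\log n)$ of the value $1/n$ predicted by (\ref{E:LT}). Some exceptions are unavoidable: if the $t$-torsion of $\phi$ is rational, then $a_x(\phi)\equiv n\pmod t$ for all primes $x\neq(t)$.

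One can also write down examples.

\begin{theorem}\label{T:explicit}
Suppose that $n\geq 50p^2$.
\begin{enumerate}
\item[(i)] Let $\phi$ be the Drinfeld module with $\phi_t=t+\tau+t\tau^n$. For every $a\in k$, we have
\[
P_{\phi,a}(d)\gg q^{(1-\eps)d}/d^3\qquad\text{for } d=(n-1)q^j,\ j\geq1.
\]
\item[(ii)] For every $\phi\in\calF_n(h)$ with $h\leq q^{n/20}$, the same bound holds for at least one $a\in k$.
\end{enumerate}
\end{theorem}

\begin{remark}
These primes are not explained by complex multiplication. Suppose that $\phi_t$ has degree $r\geq1$ in $\tau$ modulo some prime factor of $g_n$. By Tate uniformization \cite[\S7]{Dr1}, the rank of $\End_{\Lbar}(\phi)$ over $A$ divides $r$ as well as $n$. We can take $r=1$ in Theorem~\ref{T:explicit}(i). We can take $r=n-1$ whenever $g_n$ has a prime factor not dividing $g_{n-1}$, and this happens for $100\%$ of $\calF_n(h)$ as $h\to+\infty$. In both cases $\End_{\Lbar}(\phi)=\phi(A)$.
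\end{remark}

\subsection{Arbitrary Drinfeld modules}
Now let $A$, $L$, $\phi$ and $X$ be arbitrary, as at the start of \S\ref{SS:main}. It is convenient to count points instead of primes, so we define
\[
N_{\phi,a}(d):=\#\{x\in X(k_d): a_{x,d}=a\}.
\]
The key result of the paper is that this number avoids a long interval.

\begin{theorem}\label{T:gap}
There is a constant $C$, depending only on $\phi$ and $X$, such that for all $a\in A$ and $d\geq1$,
\[
\text{either}\qquad N_{\phi,a}(d)\leq Cd^2q^{\eps d}\qquad\text{or}\qquad N_{\phi,a}(d)\geq \frac{q^{(1-\eps)d}}{Cd^2}.
\]
For $\phi\in\calF_n(h)$, one can take $C=72h^2q^{\eps n+1}$.
\end{theorem}

From this we deduce that a moderate number of primes in a single degree forces very many primes in infinitely many degrees.

\begin{theorem}\label{T:criterion}
Assume that \textup{(\ref{E:large})} holds. There is a constant $C'$, depending only on $\phi$ and $X$, with the following property. If $P_{\phi,a}(e)\geq C'e\,q^{p\eps e}$ for some $a\in A$ and $e\geq1$, then
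\[
P_{\phi,\,a^{p^j}}(d)\geq \frac{q^{(1-\eps)d}}{C'd^3}\qquad\text{for } d=p^je,\ j\geq1.
\]
In particular, if $a$ belongs to $k$, then $a_x(\phi)=a$ for infinitely many primes $x$.
\end{theorem}

Since $p\eps<1-1/n$, the hypothesis asks for far fewer primes than (\ref{E:LT}) predicts. So if (\ref{E:LT}) holds for some $a\in k$ and $C_{\phi,a}$ is not identically zero, then the infinitude of primes with trace $a$ can be certified by a finite computation. The hypothesis can also be checked by the pigeonhole principle, which gives a result with no exceptional set.

\begin{corollary}\label{C:powers}
Assume that \textup{(\ref{E:large})} holds, that $\phi$ has generic characteristic, and that $\End_{\Lbar}(\phi)=\phi(A)$. Then there is a non-constant $b\in A$ such that $a_x(\phi)$ is a power of $b$ for infinitely many primes $x$. One can take $b=a_{x_0}(\phi)$ for $100\%$ of the primes $x_0$.
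\end{corollary}

\begin{remark}
We do not prove the asymptotic (\ref{E:LT}). Our results concern ranks that are large compared with $p$, and they show that a fixed trace occurs infinitely often only when it lies in $k$. The last restriction arises because the proof replaces $a$ by $a^p$ at each step.
\end{remark}

\subsection{Elliptic curves and earlier work}
For a non-CM elliptic curve over $\mathbb Q$ and an integer $a$, Lang and Trotter \cite{LT} predict that the number of primes up to $y$ with trace $a$ is asymptotic to a constant times $y^{1/2}/\log y$. Elkies \cite{El} proved that the trace $0$ occurs infinitely often. His argument uses the link between supersingular reduction and complex multiplication. Brown \cite{Br} and David \cite{Da1} adapted it to supersingular primes of many Drinfeld modules of rank $2$, and Poonen \cite{Po} found Drinfeld modules with no supersingular primes at all. Over function fields, Katz \cite{Ka} used class number formulas to study the universal elliptic curves over modular curves.

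For Drinfeld modules of rank $2$, there are average results due to David \cite{Da2} and Castillo \cite{Ca}. The family has to grow with the degree of the primes, so these results do not give infinitely many primes for any one module. Upper bounds preceding (\ref{E:Zywina}) were found by David \cite{Da3} and by Cojocaru and David \cite{CD}.

\subsection{Overview}
In \S\ref{S:split}, we study functions on $k_d$ that are short sums of products $G(x)H(x^{q^u})$, and we prove that their supports are very small or very large. Such sums are familiar from Stepanov's method \cite{Bo}; see \cite{Ko} for a recent use. The proof compares two estimates for the rank of a matrix. One of them is the Vandermonde argument behind the BCH bound of coding theory, cf.~\cite{vLW}.

In \S\ref{S:traces}, we show that the condition $a_{x,d}=a$ is detected by a function of this kind. We use the well-known expression for Frobenius as a product of matrices, which comes from Anderson's motive \cite{An}. It is essential that our functions take values in characteristic $p$. The saving is the one that makes the incidence matrix of points and hyperplanes in a finite projective space have small rank modulo $p$; see \cite{Sm,BM}. Theorem~\ref{T:gap} is proved in \S\ref{S:gap}.

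In \S\ref{S:bootstrap}, we prove Theorems~\ref{T:explicit} and~\ref{T:criterion} and Corollary~\ref{C:powers}. A point with trace $a$ over $k_d$ has trace $a^p$ over $k_{pd}$. If there are enough such points, then they rule out the first alternative of Theorem~\ref{T:gap} in degree $pd$. The second alternative then supplies enough new points to repeat the argument.

In \S\ref{S:finite}, we count Drinfeld modules over a finite field with a given trace. In \S\ref{S:main}, we use this count to start the induction for almost all $\phi$, which proves Theorem~\ref{T:main}.

\section{Split functions}\label{S:split}
Let $Y=\Spec\OO$ be an integral smooth affine curve over $k$. Choose $z\in\OO$ such that $\OO$ is finite over $k[z]$, and choose a basis $\omega_1,\dots,\omega_w$ of $\OO$ over $k[z]$. Unlabelled tensor products are over $k$. For $G=\sum_i G_i\omega_i\in\OO\otimes\kbar$ with $G_i\in\kbar[z]$, define
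\[
\delta(G)=c_0+\max_i\deg G_i,
\]
where $c_0$ is the largest degree of a coordinate of any product $\omega_i\omega_j$. Then
\[
\delta(GH)\leq\delta(G)+\delta(H)\quad\text{and}\quad \delta(G+H)\leq\max\{\delta(G),\delta(H)\}.
\]
For $Y=\Aff^1=\Spec k[z]$, we use the basis $\{1\}$, so that $\delta$ is the usual degree.

\begin{definition}
Let $R\geq 1$ and $B\geq1$. A function $\Phi\colon Y(k_d)\to\kbar$ is \defi{$(R,B)$-split} if, for every decomposition $d=u+v$ with $u,v\geq1$, it can be written as a sum of at most $R$ terms
\[
\Phi(x)=\sum_r G_r(x)\,H_r(\sigma^ux)
\]
with $G_r,H_r\in\OO\otimes\kbar$, $\delta(G_r)\leq Bq^u$ and $\delta(H_r)\leq Bq^v$.
\end{definition}

\subsection{The affine line}

\begin{proposition}\label{P:line}
Let $\Phi\colon \Aff^1(k_d)\to\kbar$ be $(R,B)$-split, and let $s$ be the cardinality of its support. Put $\rho=4(B+1)^2R$. Then $s\leq\rho$ or $s\geq q^{d-1}/\rho$.
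\end{proposition}

\begin{lemma}\label{L:carry}
Let $d=u+v$ with $u,v\geq1$. The bilinear form
\[
\beta(G,H)=\sum_{x\in k_d}G(x)H(x^{q^u}),
\]
restricted to polynomials $G,H\in\kbar[z]$ with $\deg G\leq Bq^u$ and $\deg H\leq Bq^v$, has rank at most $4B^2$.
\end{lemma}
\begin{proof}
It suffices to show that at most $4B^2$ of the values $\beta(z^i,z^j)=\sum_x x^{i+q^uj}$ are non-zero, where $0^0=1$. Such a sum vanishes unless $i+q^uj=c(q^d-1)$ for an integer $c\geq1$. In that case $q^u$ divides $i+c$, so there is an integer $c'\geq1$ with
\[
i=c'q^u-c\quad\text{and}\quad j=cq^v-c'.
\]
If $c\geq c'$, then $Bq^v\geq j\geq c(q^v-1)\geq cq^v/2$, and hence $c\leq2B$. If $c'\geq c$, then the same argument applied to $i$ gives $c'\leq2B$. So there are at most $4B^2$ pairs $(c,c')$, and each of them determines $(i,j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:line}]
Suppose that $s>\rho$. Let $u\geq1$ be the integer with $q^{u-1}\leq\rho<q^u$. If $u\geq d$, then $q^{d-1}/\rho\leq1\leq s$ and we are done. Otherwise, put $v=d-u\geq1$ and consider the $q^u\times q^v$ matrix
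\[
T=\Big(\sum_{x\in k_d}\Phi(x)\,x^{i+q^uj}\Big)_{0\leq i<q^u,\ 0\leq j<q^v}.
\]
Its $(i,j)$-entry is $\sum_r\beta(z^iG_r,z^jH_r)$. By Lemma~\ref{L:carry}, with $B+1$ in place of $B$, the rank of $T$ is at most $\rho$.

Let $S$ be the support of $\Phi$. We have $T=V\Delta W$, where $V=(x^i)_{i,\,x\in S}$ is a $q^u\times s$ matrix, $\Delta$ is the invertible diagonal matrix with entries $\Phi(x)$ for $x\in S$, and $W=((x^{q^u})^j)_{x\in S,\,j}$ is an $s\times q^v$ matrix. Both $V$ and $W$ are Vandermonde matrices with distinct nodes. If $s\leq q^v$, then $W$ has rank $s$, so $T$ has the same rank as $V$. That rank is $\min\{q^u,s\}>\rho$, a contradiction. Therefore $s>q^{d-u}\geq q^{d-1}/\rho$.
\end{proof}

\subsection{Other curves}
The next proposition is not needed for Theorems~\ref{T:main} and~\ref{T:explicit}.

\begin{proposition}\label{P:curve}
There is a constant $c_1$, depending only on $\OO$, $z$ and the $\omega_i$, with the following property. If $\Phi\colon Y(k_d)\to\kbar$ is $(R,B)$-split and its support has cardinality $s$, then $s\leq c_1B^2R$ or $s\geq q^d/(c_1B^2R)$.
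\end{proposition}
\begin{proof}
For $G\in\OO$ and $u\geq1$, define a $w\times w$ matrix $M_u(G)$ over $k[z]$ by
\[
G\,\omega_j^{q^u}=\sum_iM_u(G)_{ij}\,\omega_i.
\]
Extend $M_u$ to $\OO\otimes\kbar$ by $\kbar$-linearity. The entries of $M_u(G)$ have degree at most $\delta(G)+c_2q^u$, where $c_2=\max_j\delta(\omega_j)$. We claim that for $d=u+v$ and $\alpha\in k_d$,
\begin{equation}\label{E:push}
\sum_{x\in Y(k_d),\ z(x)=\alpha}G(x)H(\sigma^ux)=\tr\big(M_u(G)(\alpha)\cdot M_v(H)(\alpha^{q^u})\big).
\end{equation}
Both sides are $\kbar$-bilinear, so we may assume that $G,H\in\OO$. The product of matrices is then $M_d(J)(\alpha)$ with $J=GH^{q^u}$. It represents the $k_d$-linear map $y\mapsto Jy^{q^d}$ on the finite $k_d$-algebra $(\OO\otimes k_d)/(z-\alpha)$. This map is nilpotent on the nilradical, so its trace is the sum of its traces on the residue fields. A residue field of degree greater than $1$ over $k_d$ contributes $0$, because Frobenius fixes none of its embeddings into $\kbar$. A residue field of degree $1$ corresponds to a point $x\in Y(k_d)$ and contributes $J(x)$. This proves (\ref{E:push}).

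For $1\leq j\leq w$, define a function on $\Aff^1(k_d)$ by
\[
\Phi_j(\alpha)=\sum_{x\in Y(k_d),\ z(x)=\alpha}\omega_j(x)\Phi(x).
\]
By (\ref{E:push}), it is $(w^2R,B+2c_2)$-split. Evaluations at distinct points of a fiber of $z$ are linearly independent, and the $\omega_j$ span the coordinate ring of the fiber. So the union of the supports of the $\Phi_j$ is the image under $z$ of the support of $\Phi$. If $s'$ is the largest cardinality of the support of a $\Phi_j$, then it follows that $s'\leq s\leq w^2s'$. Now apply Proposition~\ref{P:line}.
\end{proof}

\section{Traces of Frobenius}\label{S:traces}
Let $\phi\colon A\to L[\tau]$ and $X$ be as at the start of \S\ref{SS:main}.

\subsection{The trace of a product of matrices}
Let $\psi\colon A\to K[\tau]$ be a Drinfeld module of rank $n$ over any field $K\supseteq k$. The ring $K\otimes A$ is a domain, because $k$ is the constant field of $F$. It acts on $K[\tau]$ by $(c\otimes a)\cdot m=cm\psi_a$. This module has rank $n$. Indeed, for non-constant $t\in A$, right division by $\psi_t$ shows that $K[\tau]$ is free of rank $n\deg t$ over $K\otimes k[t]$, while $A$ has rank $\deg t$ over $k[t]$. Left multiplication by $\tau$ is semilinear for the map $c\otimes a\mapsto c^q\otimes a$, which we again denote by $\sigma$.

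For $x\in X(k_d)$, we apply this to $\phi_x$ and obtain a vector space $V_{x,d}=k_d[\tau]\otimes_AF$ of dimension $n$ over the field $k_d\otimes F$.

\begin{lemma}\label{L:trace}
Left multiplication by $\tau^d$ is a linear endomorphism of $V_{x,d}$ with trace $a_{x,d}$. Moreover, $a_{x,pd}=a_{x,d}^{\,p}$.
\end{lemma}
\begin{proof}
If $D$ is the matrix of $\tau$ in some basis, then $\tau^d$ is linear with matrix $\Pi=D\,\sigma(D)\cdots\sigma^{d-1}(D)$. Applying $\sigma$ rotates the factors cyclically, so $\det(TI-\Pi)$ has coefficients in $F$. Since $\tau^d$ is central in $k_d[\tau]$, the matrix $\Pi$ is annihilated by the minimal polynomial over $F$ of the Frobenius endomorphism. That polynomial is irreducible, so $\det(TI-\Pi)$ is a power of it. Hence $\tr\Pi=a_{x,d}$.

The same basis serves for $V_{x,pd}=k_{pd}\otimes_{k_d}V_{x,d}$. Therefore $a_{x,pd}=\tr(\Pi^p)=(\tr\Pi)^p$.
\end{proof}

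We now let $x$ vary. If $\phi\in\calF_n(h)$, then let $Y=\Aff^1\supseteq X$, and write $z$ for its coordinate to distinguish it from $t\in A$. In general, let $Y=X$. In both cases write $Y=\Spec\OO$ and define $\delta$ as in \S\ref{S:split}.

Since $L[\tau]$ has rank $n$ over $L\otimes A$, the elements $1,\tau,\dots,\tau^n$ are linearly dependent. After clearing denominators and multiplying on the left by a power of $\tau$, we obtain a relation
\begin{equation}\label{E:relation}
b_0\cdot1+b_1\cdot\tau+\cdots+b_n\cdot\tau^n=0,\qquad b_i\in\OO\otimes A,\quad b_n\neq0.
\end{equation}
Fix $h\geq1$ such that each $b_i$ lies in $\{G\in\OO:\delta(G)\leq h\}\otimes A$. For $\phi\in\calF_n(h)$, we take $b_0=z-t$ and $b_i=g_i(z)$ for $i\geq1$, so the two uses of $h$ are consistent. Define the $n\times n$ matrix
\[
\calM=\begin{pmatrix}0&&0&-b_0\\ b_n&&0&-b_1\\ &\ddots&&\vdots\\ 0&&b_n&-b_{n-1}\end{pmatrix}.
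\]
For $u\geq1$, put
\[
\calM_u=\calM\,\sigma(\calM)\cdots\sigma^{u-1}(\calM)\quad\text{and}\quad \nu_u=b_n\,\sigma(b_n)\cdots\sigma^{u-1}(b_n).
\]
Fix $a\in A$ and $d\geq1$. For $x\in Y(k_d)$, define
\[
U(x)=\tr\calM_d(x)-a\,\nu_d(x).
\]
The elements $U(x)$ and $\nu_d(x)$ of $k_d\otimes A$ are fixed by $\sigma$, so they belong to $A$.

\begin{lemma}\label{L:U}
If $\nu_d(x)\neq0$, then $x\in X(k_d)$ and $U(x)=\nu_d(x)\,(a_{x,d}-a)$.
\end{lemma}
\begin{proof}
We have $b_n(x)\neq0$, so $x\in X(k_d)$ in both cases. By (\ref{E:relation}), the span of $1,\tau,\dots,\tau^{n-1}$ in $V_{x,d}$ is stable under $\tau$. It is therefore all of $V_{x,d}$, and these elements form a basis. In this basis $\tau$ has matrix $\calM(x)/b_n(x)$. Now apply Lemma~\ref{L:trace}.
\end{proof}

\subsection{Detecting the trace}
Let $\lambda$ be a maximal ideal of $A$ of degree $m=\dim_kA/\lambda$. Let $Z$ be the set of the $m$ homomorphisms of $k$-algebras $A\to\kbar$ with kernel $\lambda$, and fix $\zeta_0\in Z$. Define $\Phi\colon Y(k_d)\to\kbar$ by
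\begin{equation}\label{E:Phi}
\Phi(x)=\zeta_0(\nu_d(x))\Big(1-\prod_{\zeta\in Z}\zeta(U(x))^{q-1}\Big).
\end{equation}

\begin{proposition}\label{P:detect}
The support of $\Phi$ is the set of $x\in X(k_d)$ with $\nu_d(x)\notin\lambda$ and $a_{x,d}\equiv a\pmod\lambda$. The function $\Phi$ is $(R,B)$-split with $R=1+q^{\eps nm}$ and $B=(m+1)h$.
\end{proposition}
\begin{proof}
The product $\prod_\zeta\zeta(U(x))$ is the norm from $A/\lambda$ to $k$ of $U(x)$. So the second factor of (\ref{E:Phi}) is $1$ if $U(x)\in\lambda$ and is $0$ otherwise. The first assertion thus follows from Lemma~\ref{L:U}.

Let $d=u+v$ with $u,v\geq1$. Since $\calM_d(x)=\calM_u(x)\calM_v(\sigma^ux)$, we have
\[
U(x)=\sum_{i,j}\calM_u(x)_{ij}\,\calM_v(\sigma^ux)_{ji}-a\,\nu_u(x)\,\nu_v(\sigma^ux).
\]
By a \emph{term of weight $l$}, we mean a function $G(x)H(\sigma^ux)$ with $G,H\in\OO\otimes\kbar$ and
\[
\delta(G)\leq lh\,\frac{q^u-1}{q-1},\qquad \delta(H)\leq lh\,\frac{q^v-1}{q-1}.
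\]
A product of terms is a term, and the weights add. For each $\zeta\in Z$, the formula for $U(x)$ shows that $\zeta(U(x))$ is a sum of $n^2+1$ terms of weight $1$. By the multinomial theorem, $\zeta(U(x))^{p-1}$ is a sum of
\[
\binom{n^2+p-1}{p-1}=p^{\eps n}
\]
terms of weight $p-1$. In characteristic $p$, raising a sum to the power $p^i$ does not increase the number of terms. Therefore,
\[
\prod_{\zeta\in Z}\zeta(U(x))^{q-1}=\prod_{\zeta\in Z}\ \prod_{i=0}^{f-1}\big(\zeta(U(x))^{p-1}\big)^{p^i}
\]
is a sum of $p^{\eps nfm}=q^{\eps nm}$ terms of weight $m(q-1)$. Finally, $\zeta_0(\nu_d(x))$ is a single term of weight $1$. So $\Phi$ is a sum of $1+q^{\eps nm}$ terms of weight at most $m(q-1)+1\leq(m+1)(q-1)$, as required.
\end{proof}

\section{Proof of Theorem~\ref{T:gap}}\label{S:gap}
By (\ref{E:Hasse}), we may assume that $\deg a\leq d/n$, since otherwise $N_{\phi,a}(d)=0$. We will choose $\lambda$ of degree $m>d/n$. A non-zero element of $\lambda$ has degree at least $m$, so $a_{x,d}\equiv a\pmod\lambda$ holds if and only if $a_{x,d}=a$. Let $s$ be the cardinality of the support of the function (\ref{E:Phi}).

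\medskip
\noindent\textbf{Case 1:} \emph{The module $\phi$ belongs to $\calF_n(h)$.}

Take $m=\lfloor d/n\rfloor+1$; note that $m\leq d$. For $x\in X(k_d)$, the element $\nu_d(x)$ is the norm of $g_n(x)$ from $k_d$ to $k$, so it lies in $k^\times$. Thus $s=N_{\phi,a}(d)$ by Proposition~\ref{P:detect}. Proposition~\ref{P:line} applies with
\[
\rho=4\big((m+1)h+1\big)^2(1+q^{\eps nm})\leq 4(3dh)^2\cdot2q^{\eps(d+n)}=Cd^2q^{\eps d}/q,
\]
where $C=72h^2q^{\eps n+1}$. This proves the theorem in this case.

\medskip
\noindent\textbf{Case 2:} \emph{The module $\phi$ is arbitrary.}

On each irreducible component of $X_{\kbar}$, choose a point $x_i$ with $b_n(x_i)\neq0$ in $\kbar\otimes A$. Only finitely many $k$-algebra homomorphisms $A\to\kbar$ send one of the $b_n(x_i)$ to $0$. So if $m$ exceeds a constant, then the function $(1\otimes\zeta_0)(b_n)\in\OO\otimes\kbar$ does not vanish identically on any component. Its poles are bounded independently of $\zeta_0$, so it has $O(1)$ zeros. If $\nu_d(x)\in\lambda$, then some $\sigma^ix$ is one of these zeros. Therefore,
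\[
s\leq N_{\phi,a}(d)\leq s+O(d).
\]
The ring $A$ has maximal ideals of every sufficiently large degree, so we may take $m=d/n+O(1)$. In Proposition~\ref{P:detect}, we then have $B^2R\ll d^2q^{\eps d}$. The theorem follows from Proposition~\ref{P:curve}.

\section{Proofs of Theorems~\ref{T:explicit} and~\ref{T:criterion}}\label{S:bootstrap}
Assume that (\ref{E:large}) holds. There is a constant $c_X$ such that at most $c_Xq^{d/2}$ points of $X(k_d)$ are defined over a proper subextension of $k_d/k$; if $X\subseteq\Aff^1$, then we can take $c_X=2$. Hence
\begin{equation}\label{E:N and P}
d\,P_{\phi,a}(d)\leq N_{\phi,a}(d)\leq d\,P_{\phi,a}(d)+c_Xq^{d/2}.
\end{equation}
Fix a constant $C\geq\max\{p,2c_X\}$ for which Theorem~\ref{T:gap} holds. For $\phi\in\calF_n(h)$, we use $C=72h^2q^{\eps n+1}$. Define
\[
r(d):=Cd^2q^{\eps d}.
\]
Theorem~\ref{T:gap} says that $N_{\phi,a}(d)>r(d)$ implies $N_{\phi,a}(d)\geq q^d/r(d)$.

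\subsection{From degree $d$ to degree $pd$}

\begin{proposition}\label{P:bootstrap}
Suppose that $a\in A$ and $e\geq1$ satisfy
\[
\textup{(a)}\quad N_{\phi,a}(e)>r(pe)\qquad\text{and}\qquad\textup{(b)}\quad q^e>r(e)\,r(pe).
\]
Then $P_{\phi,\,a^{p^j}}(d)\geq q^{(1-\eps)d}/(2Cd^3)$ for all $d=p^je$ with $j\geq1$.
\end{proposition}
\begin{proof}
We first show that (b) persists in higher degrees. Put $\kappa=1-(p+1)\eps>0$ and
\[
\theta(d)=\frac{q^d}{r(d)r(pd)}=\frac{q^{\kappa d}}{C^2p^2d^4}.
\]
If $\theta(d)>1$, then $q^{\kappa d}>C^2p^2$, and hence $\theta(pd)=\theta(d)\,q^{(p-1)\kappa d}/p^4>C^2/p^2\geq1$. By (b) and induction, $\theta(d)>C^2/p^2$ for all $d=p^je$ with $j\geq1$. Since $r(pd)\geq p^2r(d)$, these $d$ satisfy
\begin{equation}\label{E:persist}
q^d/r(d)>r(pd)\quad\text{and}\quad q^{d/2}>C\,r(d)\geq2c_X\,r(d).
\end{equation}

Put $N_j=N_{\phi,\,a^{p^j}}(p^je)$. Lemma~\ref{L:trace} and the inclusion $X(k_d)\subseteq X(k_{pd})$ give $N_j\geq N_{j-1}$. We claim that $N_j>r(p^{j+1}e)$ for all $j\geq0$. For $j=0$, this is (a). Let $j\geq1$, put $d=p^je$, and suppose that the claim holds for $j-1$. Then $N_j\geq N_{j-1}>r(d)$. By Theorem~\ref{T:gap} and (\ref{E:persist}),
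\[
N_j\geq q^d/r(d)>r(pd).
\]
This proves the claim, together with the bound $N_j\geq q^d/r(d)$ for $j\geq 1$. By (\ref{E:N and P}) and (\ref{E:persist}), we conclude that
\[
d\,P_{\phi,\,a^{p^j}}(d)\geq \frac{q^d}{r(d)}-c_Xq^{d/2}\geq \frac{q^d}{2r(d)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:criterion}}
By (\ref{E:large}), there is an $e_0$ such that (b) holds for all $e\geq e_0$. Choose $C'$ larger than $p^2C$ and larger than the number of primes of degree less than $e_0$. If $P_{\phi,a}(e)\geq C'e\,q^{p\eps e}$, then $e\geq e_0$, and (\ref{E:N and P}) gives $N_{\phi,a}(e)\geq C'e^2q^{p\eps e}>r(pe)$. So Proposition~\ref{P:bootstrap} applies. For the last assertion, note that $a^{p^j}=a$ when $a\in k$ and $f$ divides $j$.

\subsection{Proof of Corollary~\ref{C:powers}}
Let $e$ be a large multiple of the degree over $k$ of the constant field of $L$; there are $\gg q^e/e$ primes of degree $e$. By (\ref{E:Hasse}), their traces take $O(q^{e/n})$ values. So only $O(e\,q^{(1/n+p\eps)e})$ of them have a trace $b$ with $P_{\phi,b}(e)<C'e\,q^{p\eps e}$. By Zywina's bound (\ref{E:Zywina}), only $O(q^{(1-1/n^2)e})$ of them have a trace in $k$. Both quantities are $o(q^e/e)$, since $1/n+p\eps<(p+1)\eps<1$. Theorem~\ref{T:criterion} applies to the trace $b$ of any of the remaining primes.

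\subsection{Proof of Theorem~\ref{T:explicit}}
We take $e=n-1$, and $h=1$ in part (i). By (\ref{E:eps bound}), we have $(p+1)\eps\leq1/4$, and hence $\eps\leq1/12$. Since $n\geq200$, we have $n^4\leq q^{n/5}$. Also $72^2p^2q^2\leq q^{17}$ and $h^4\leq q^{n/5}$. Therefore,
\[
r(e)r(pe)=72^2p^2q^2\,e^4h^4\,q^{2\eps n+(p+1)\eps e}\leq q^{17+n/5+n/5+n/6+n/4}=q^{17+49n/60}<q^{n-3}.
\]
So (b) holds, and (a) holds for every $a$ with $N_{\phi,a}(e)\geq q^{n-3}$. By Proposition~\ref{P:bootstrap}, it suffices to find such $a\in k$.

For (ii), observe that $a_{x,e}\in k$ for all $x\in X(k_e)$ by (\ref{E:Hasse}). There are at least $q^{n-1}-h\geq q^{n-2}$ such points, so some $a\in k$ occurs at least $q^{n-3}$ times.

For (i), take $x\in X(k_e)=k_e^\times$. We compute the trace of $\tau^{n-1}$ in the basis $1,\tau,\dots,\tau^{n-1}$ of $V_{x,e}$. The relation (\ref{E:relation}) reads $\tau^n=x^{-1}(t-x)\cdot1-x^{-1}\cdot\tau$. For $1\leq i\leq n-1$, multiplying it by $\tau^{i-1}$ gives
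\[
\tau^{n-1}\tau^i=\sigma^{i-1}\big(x^{-1}(t-x)\big)\cdot\tau^{i-1}-\sigma^{i-1}(x^{-1})\cdot\tau^i.
\]
The basis vector $1$ is sent to $\tau^{n-1}$ and contributes nothing to the trace. Hence $a_{x,e}=-\Tr_{k_e/k}(x^{-1})$. It follows that $N_{\phi,a}(e)\geq q^{n-2}-1\geq q^{n-3}$ for every $a\in k$.

\section{Drinfeld modules over a finite field}\label{S:finite}
In this section, $A=k[t]$ and $n\geq3$. Implicit constants, and the meaning of ``sufficiently large'', depend only on $q$ and $n$. Let $\p\in A$ be a monic irreducible polynomial of degree $e$ and put $\FF_\p=A/\p A$. For $a\in k$, let $\Omega_{\p,a}$ be the set of $(g_1,\dots,g_n)\in\FF_\p^{\,n}$ with $g_n\neq0$ for which the Drinfeld module $t+g_1\tau+\cdots+g_n\tau^n$ over $\FF_\p$ has trace of Frobenius $a$.

\begin{proposition}\label{P:count}
If $e$ is sufficiently large and prime to $n$, then $|\Omega_{\p,a}|\gg q^{(n-1/n)e}/e$.
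\end{proposition}

Exact formulas for the size of an isogeny class can be found in \cite{Ge,AL}, but a crude estimate is enough here. We use the following two known results.

\begin{lemma}\label{L:known}
Let $\pi$ be integral over $A$ and of degree $n$ over $F$, with minimal polynomial $\chi$. Suppose that $F(\pi)$ has a unique place over $\infty$, and that $|\pi|=|t|^{e/n}$ at this place. Suppose also that $\pi$ vanishes at a unique place of $F(\pi)$, and that this place lies over $\p$.
\begin{enumerate}
\item[(i)] \textup{(\cite[Theorem~3]{Yu})} The rank $n$ Drinfeld modules over $\FF_\p$ with characteristic polynomial $\chi$ form a non-empty isogeny class.
\item[(ii)] \textup{(\cite[Theorem~B]{KKP})} The $\FF_\p$-isomorphism classes in this isogeny class are in bijection with the non-zero ideals of $A[\pi]$ taken up to multiplication by $F(\pi)^\times$.
\end{enumerate}
\end{lemma}

Assume that $e$ is prime to $n$, and consider the polynomials
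\begin{equation}\label{E:Weil}
\chi(T)=T^n-aT^{n-1}+c_2T^{n-2}+\cdots+c_{n-1}T+\p,\qquad c_i\in A,\quad\deg c_i\leq ie/n,\quad c_{n-1}\neq0.
\end{equation}
Their number is at least $\frac12\prod_{i=2}^{n-1}q^{ie/n}=\frac12q^{((n-1)/2-1/n)e}$. Let $\pi$ be a root of such a $\chi$ and put $K=F(\pi)$. The Newton polygon of $\chi$ at $\infty$ is a single segment whose slope has denominator $n$. So $\chi$ is irreducible over the completion of $F$ at $\infty$, and $K$ has a unique place $\infty'$ over $\infty$. This place has degree $1$, and $t$ and $\pi$ have poles there of orders $n$ and $e$, respectively. The norm of $\pi$ is $\pm\p$, so $\pi$ vanishes at a unique place, which lies over $\p$. Thus Lemma~\ref{L:known} applies.

\begin{lemma}\label{L:Pic}
If $e$ is sufficiently large, then $|\Pic A[\pi]|\gg q^{(n-1)e/2}/e$.
\end{lemma}
\begin{proof}
Let $\calC$ be the integral projective curve obtained by adding the smooth rational point $\infty'$ to $\Spec A[\pi]$. The elements $t^i\pi^j$ with $i\geq0$ and $0\leq j<n$ form a basis of $A[\pi]$ over $k$. Their pole orders at $\infty'$ are distinct and fill out the semigroup generated by $n$ and $e$. So the arithmetic genus of $\calC$ is the number of gaps of this semigroup, which is $\gamma=(n-1)(e-1)/2$.

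The field $K$ has constant field $k$ and genus at most $\gamma$. By the Weil bound, it has at least $q^{ne}/(2ne)$ places of degree $ne$ when $e$ is sufficiently large. The element $\chi'(\pi)$ is non-zero because $c_{n-1}\neq0$, and it lies in the conductor of $A[\pi]$. Its only pole has order at most $(n-1)e$, so it vanishes at no place of degree $ne$. These places therefore give distinct invertible maximal ideals of $A[\pi]$.

Suppose that two of these ideals satisfy $\q'=\xi\q$ with $\xi\in K^\times$. They have the same degree, so $\xi$ is a unit at $\infty'$. Hence $\xi$ belongs to $H^0(\calC,\OO_\calC(\q))$. Since $ne>2\gamma-2$, this space has dimension $ne+1-\gamma$ by the Riemann-Roch theorem. So each ideal class contains at most $q^{ne+1-\gamma}$ of our ideals, and $|\Pic A[\pi]|\geq q^{\gamma-1}/(2ne)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:count}]
An isomorphism class of Drinfeld modules over $\FF_\p$ is an orbit of $\FF_\p^\times$, where $c$ acts by $(g_i)\mapsto(c^{q^i-1}g_i)$. An element of a stabilizer satisfies $c^{q^n-1}=1$, so each orbit has at least $(q^e-1)/(q^n-1)$ elements. Summing over the polynomials (\ref{E:Weil}) and using Lemmas~\ref{L:known} and~\ref{L:Pic}, we obtain
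\[
|\Omega_{\p,a}|\gg q^{((n-1)/2-1/n)e}\cdot\frac{q^{(n-1)e/2}}{e}\cdot q^e=\frac{q^{(n-1/n)e}}{e}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}
We may assume that $h$ is sufficiently large in terms of $q$, $n$ and $\eta$. Since $\eps>1/n$, the assumption (\ref{E:large}) implies that $n\geq4$. Let $I$ be the set of integers $e\equiv1\pmod n$ with
\[
h/(2p)-n<e\leq h/2.
\]

\subsection{Primes of small degree}
Choose $g_1,\dots,g_n$ independently and uniformly among the polynomials in $k[t]$ of degree at most $h$. The condition $g_n\neq0$ has probability at least $1/2$, so imposing it at most doubles the probability of any event.

Fix $e\in I$ and $a\in k$. For each monic irreducible $\p$ of degree $e$, consider the event that $(g_1,\dots,g_n)\bmod\p$ lies in $\Omega_{\p,a}$. When $g_n\neq0$, the number of these events that occur is $P_{\phi,a}(e)$. Since $2e\leq h$, the $g_i$ are uniformly distributed modulo $\p\p'$ for any distinct $\p$ and $\p'$ of degree $e$. So the events are pairwise independent. By Proposition~\ref{P:count}, the expected number that occur is
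\[
\mu=\sum_{\deg\p=e}\frac{|\Omega_{\p,a}|}{q^{ne}}\gg\frac{q^{(1-1/n)e}}{e^2}.
\]
The variance is at most $\mu$. By Chebyshev's inequality, the probability that fewer than $\mu/2$ of the events occur is at most $4/\mu$. The sum of these probabilities over all $e\in I$ and $a\in k$ is
\[
\ll h^3q^{-(1-1/n)h/(2p)}\ll q^{-h/(3p)}.
\]
Thus all but a proportion $O(q^{-h/(3p)})$ of the $\phi\in\calF_n(h)$ satisfy
\begin{equation}\label{E:seed}
P_{\phi,a}(e)\gg q^{(1-1/n)e}/e^2\qquad\text{for all } e\in I\text{ and }a\in k.
\end{equation}

\subsection{End of the proof}
Fix a $\phi\in\calF_n(h)$ that satisfies (\ref{E:seed}). For $e\in I$, the constant $C=72h^2q^{\eps n+1}$ is $O(e^2)$. We also have $p\eps<1-1/n$ and $(p+1)\eps<1$. So for $h$ sufficiently large, conditions (a) and (b) of Proposition~\ref{P:bootstrap} hold for all $e\in I$ and $a\in k$. The map $a\mapsto a^{p^j}$ permutes $k$, so
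\begin{equation}\label{E:final}
P_{\phi,a}(d)\gg\frac{q^{(1-\eps)d}}{h^2d^3}\qquad\text{for all } a\in k\text{ and all }d=p^je\text{ with }e\in I,\ j\geq1.
\end{equation}

Now take $y\geq q^h$ and put $D=\log_qy\geq h$. There is an integer $j\geq1$ with $h/(2p)<D/p^j\leq h/2$. There is then an $e\in I$ with $D/p^j-n<e\leq D/p^j$. The degree $d=p^je$ satisfies
\[
(1-2pn/h)D<d\leq D.
\]
The primes of degree $d$ have norm at most $y$. By (\ref{E:final}), the number of them with a given trace $a\in k$ is
\[
\gg y^{(1-\eps)(1-2pn/h)}/(\log_qy)^5.
\]
Since $\eta>\eps$ and $y\geq q^h$, this number is at least $y^{1-\eta}$ once $h$ is sufficiently large. This completes the proof of Theorem~\ref{T:main}.

\end{document}
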